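# Fine gradings on simple Lie superalgebras, and gradings in odd characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the fine gradings on $\mathfrak{psl}(m|n)$ and $\mathfrak{osp}(m|2n)$ up to equivalence, with their universal groups, over algebraically closed fields of characteristic different from 2. The exceptions are $\mathfrak{psl}(2|2)$ and, in characteristic 3, $\mathfrak{osp}(4|2)$. With the same exceptions, we extend the classification of $G$-gradings on the classical series to all odd characteristics. We classify the gradings on all forms of $P(n)$ over any field of characteristic different from 2, in terms of graded-division algebras. We also treat the Cartan series, which completes both classification problems for the superalgebras in Kac's list.

## 1. Known results and new results

The ground field $F$ has characteristic $p\ne2$, possibly $p=0$. It is algebraically closed except in Theorem D. Algebras are finite-dimensional, grading groups are abelian, and automorphisms of superalgebras are even.

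Two $G$-gradings are *isomorphic* if an automorphism matches their components degree by degree. Two gradings are *equivalent* if an automorphism matches their components up to relabelling. A grading is *fine* if it has no proper refinement.

### Previous work

All the following classifications for Lie superalgebras assume that $F$ is algebraically closed of characteristic 0.

- Dos Santos, Hornhardt and Kochetov [DHK] classified the $G$-gradings and the fine gradings on $M(m,n)$ and $P(n)$. They also classified the $G$-gradings on $A(m,n)$ that are induced from matrices.
- The strongest later result is due to Hornhardt and Kochetov [HK]. They classified the $G$-gradings on superinvolution-simple associative superalgebras for $p\neq 2$. For $p=0$ they deduced the classification up to isomorphism for all non-exceptional classical Lie superalgebras except $\mathfrak{psl}(2|2)$. This includes the earlier results for the series $Q$ [BDHK] and $B$ (Dos Santos's thesis, see [HK]).
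- Argenti, Kochetov and Yasumura [AKY] classified the $G$-gradings on the exceptional superalgebras and on $\mathfrak{psl}(2|2)$.
- Fine gradings were classified for $P$ [DHK], for $Q$ [BDHK], for $\mathfrak{psl}(2|2)$ [AKY], and for the exceptional superalgebras, including $\mathfrak{osp}(4|2)$ [DEM].

### Odd characteristic

We consider the following Lie superalgebras $L$, each with a smooth algebraic group $\mathcal H$ acting on it.

- **(A)** $L=\mathfrak{psl}(m|n):=\mathfrak{sl}(m|n)/(\mathfrak{sl}(m|n)\cap F1)$, where $m\ge n\ge1$ and $(m,n)\ne(1,1),(2,2)$. This is $A(m-1,n-1)$. The group $\mathcal H$ consists of the automorphisms and the negatives of the super-anti-automorphisms of $M(m,n)$.
- **(O)** $L=\mathfrak{osp}(m|2n)$ with $m,n\ge1$, except $\mathfrak{osp}(4|2)$ when $p=3$. Here $\mathcal H=(\mathrm O_m\times \mathrm{Sp}_{2n})/\mu_2$.
- **(P)** $L=P(N-1)=\Lambda^2V^*\oplus\mathfrak{sl}(V)\oplus \mathrm{Sym}^2V$, where $\dim V=N\ge3$. Here $\mathcal H=\mathrm{GL}_N/\mu_2$.
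- **(Q)** $L=\mathfrak{psq}(N)$ with $N\ge3$. The group $\mathcal H$ is defined as in (A), using the associative superalgebra $M_N\oplus uM_N$, where $u$ is odd and central and $u^2=1$.

In each case $L$ is the derived algebra, modulo its centre, of the skew elements of an associative superalgebra with superinvolution $(\mathcal R,\varphi)$. In (O) and (P), $\mathcal R$ is the defining matrix superalgebra. In (A) and (Q), it is the product of the named superalgebra with its superopposite, and $\varphi$ exchanges the factors.

**Theorem A.** *In all four cases, $\mathcal H\to\mathbf{Aut}(L)$ is an isomorphism of group schemes. Every $G$-grading on $L$ comes from a unique $G$-grading on $(\mathcal R,\varphi)$, and this gives a bijection on isomorphism classes. Thus the classification in [HK] holds for these $L$ in every odd characteristic, also when $G$ has $p$-torsion.*

The first assertion fails for $\mathfrak{psl}(2|2)$, and for $\mathfrak{osp}(4|2)$ when $p=3$.

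### Fine gradings

Let $T_r=\mathbb F_2^{2r}$, with a nondegenerate alternating form $\langle\,,\rangle$. Let $\mathcal Q_r$ be the set of quadratic forms $\kappa:T_r\to\mathbb F_2$ satisfying $\kappa(t+v)=\kappa(t)+\kappa(v)+\langle t,v\rangle$. The group $T_r\rtimes \mathrm{Sp}(T_r)$ acts on $\mathcal Q_r$ by
$$(u,\alpha)\cdot\kappa=\kappa\circ\alpha^{-1}+\langle u,\cdot\rangle .$$

For a possibly empty multiset $\tau=\{\kappa_1,\dots,\kappa_q\}$ in $\mathcal Q_r$, let $E(\tau)$ be the image of the linear map
$$T_r\to\mathbb F_2^q/\mathbb F_2(1,\dots,1),\qquad t\mapsto(\kappa_i(t))_i .$$
Put $d=\dim E(\tau)$ and $q^*=\max(q-1,0)$, and write
$$\mathcal U(s,e,f)=\mathbb Z^s\times\mathbb Z_4^{\,e}\times\mathbb Z_2^{\,f-2e}.$$
Below, $s,s_0,s_1$ denote nonnegative integers, and $C$ denotes an isomorphism class of finite abelian groups of order not divisible by $p$.

**Theorem B.** *In case (A), the equivalence classes of fine gradings on $\mathfrak{psl}(m|n)$ are in bijection with the disjoint union of the following five families.*

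**(I.1)** *Groups $C$ whose order divides $\gcd(m,n)$.*

**(I.2)** *For $m=n$: pairs $(C,h)$, where $|C|$ divides $2n$, $h\ge1$, and $C$ has a cyclic direct factor of order $2^h$.*

*In these two families put $k=(m+n)/|C|$, and omit the cases where $2C=0$ and $k\le2$. The universal group is $\mathbb Z^{k-1}\times C\times C$.*

**(II.1)** *An integer $r\ge0$ and multisets $\tau_0,\tau_1$ in $\mathcal Q_r$ with*
$$m=2^r(|\tau_0|+2s_0),\qquad n=2^r(|\tau_1|+2s_1).$$
*The pair $(\tau_0,\tau_1)$ is taken up to the simultaneous action of $T_r\rtimes\mathrm{Sp}(T_r)$ and, if $m=n$, up to interchange. Omit the case where $m=n=2^r$ and $\tau_0=\tau_1$.*

*Let $\tau=\tau_0\sqcup\tau_1$, and put $\pi_i=a$ when $\kappa_i$ comes from $\tau_a$. The universal group is $\mathcal U(s_0+s_1,e,2r+q^*+1)$, where $e$ is the dimension of the span of $E(\tau)$ and the class of $(\pi_i+\operatorname{Arf}\kappa_i)_i$.*

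**(II.2)** *For $m=n$: an integer $r\geq 0$ with $2^r\mid n$. The universal group is $\mathbb Z^{n/2^r}\times\mathbb Z_2^{2r+1}$.*

**(II.3)** *For $m=n$: an integer $r\ge1$ and a multiset $\tau$ of $q$ forms in $\mathcal Q_r$ vanishing at a fixed vector $0\ne w\in T_r$, with $2n=2^r(q+2s)$. The multiset is taken up to $w^\perp\rtimes\mathrm{Stab}_{\mathrm{Sp}(T_r)}(w)$. Omit the case where $s=0$ and $\tau=\{\kappa,\kappa\}$. The universal group is $\mathcal U(s,d+1,2r+q^*+1)$.*

**Theorem C.** *In case (O), the equivalence classes of fine gradings on $\mathfrak{osp}(m|2n)$ are in bijection with the pairs $(r,\tau)$ such that*
$$m=2^r(q_0+2s_0),\qquad 2n=2^r(q_1+2s_1).$$
*Here $r\ge0$, $\tau$ is a multiset in $\mathcal Q_r$ taken up to $\mathrm{Sp}(T_r)$, and $q_a$ counts its members of Arf invariant $a$. The universal group is $\mathcal U(s_0+s_1,d,2r+q^*)$.*

For example, if $m,n$ are coprime, then $\mathfrak{psl}(m|n)$ has exactly $1+(\lfloor m/2\rfloor+1)(\lfloor n/2\rfloor+1)$ fine gradings. The superalgebra $\mathfrak{psl}(3|3)$ has 11 fine gradings if $p\ne3$, and 9 if $p=3$. For $\mathfrak{sl}(2|1)\cong\mathfrak{osp}(2|2)$, both theorems give three fine gradings, with universal groups $\mathbb Z^2$, $\mathbb Z\times\mathbb Z_2$ and $\mathbb Z_4\times\mathbb Z_2$.

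### Arbitrary fields

Let $F$ be any field with $p\neq2$. Let $\mathcal D(G)$ be a set of representatives of the isomorphism classes of $G$-graded-division algebras $D$ that are central simple over $F$ and satisfy $D\cong D^{\rm op}$ as graded algebras.

**Theorem D.** *Let $N\ge3$. The isomorphism classes of $G$-graded $F$-forms of $P(N-1)$ are in bijection with the triples $(D,\Xi,g_0)$ modulo*
$$(D,\Xi,g_0)\sim(D,g\Xi,g^2g_0)\qquad(g\in G).$$
*Here $D\in\mathcal D(G)$ has degree dividing $N$, $\Xi$ is a multiset of $N/\deg D$ elements of $G/\operatorname{supp}D$, and $g_0\in G$. The underlying form and the Brauer class of $D$ determine each other. The form is $P(N-1)$ exactly when $D$ is split.*

*If $F$ is algebraically closed, then $P(N-1)$ has one fine grading for each $r\ge 0$ with $2^r\mid N$, and no others. Its universal group is $\mathbb Z^{N/2^r}\times\mathbb Z_2^{2r}$.*

For algebraically closed $F$ with $p=0$, this is the classification for $P(n)$ in [DHK].

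### The Cartan series

**Theorem E.** *Let $F$ be algebraically closed with $p=0$. The gradings on the Cartan series are classified by the following table, where $\Xi$ is a multiset of $n$ elements of $G$.*

| $L$ | $G$-gradings up to isomorphism | Fine gradings and universal groups |
|---|---|---|
| $W(n)$, $n\ge3$; $S(n)$, $n\ge4$ | all $\Xi$ | one: $\mathbb Z^n$ |
| $\tilde S(n)$, $n\ge4$ even | $\Xi$ with trivial product | one: $\mathbb Z^{n-1}$ |
| $H(n)$, $n\ge5$ | $(\Xi,g_0)$ with $\Xi=g_0\Xi^{-1}$ | one for each $n=q+2s$, $q\ge0$: $\mathbb Z^{s+1}\times\mathbb Z_2^{q^*}$ |

Together with the results quoted above, Theorems B, C and E finish both classification problems for every simple Lie superalgebra with nonzero odd part in Kac's list [K].

**What is new.** To my knowledge, Theorems B and C are new even over $\mathbb C$, apart from the special cases cited above. Theorem A is new for $p>0$. Theorem D is new unless $F$ is algebraically closed of characteristic 0. Theorem E is a short deduction from known automorphism groups.

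**Sources of the methods.** The transfer of gradings through group schemes follows [EK]. Section 3 adapts the normal forms of Elduque [E] and the affine symplectic action of [EK2]. For $p=0$, the automorphism groups are due to Serganova [S]. Related computations of derivations for $p>0$ appear in [BGLL]; we do not use them.

## 2. Automorphism group schemes

We use the following dictionary [EK, §1.4]. The $G$-gradings on an algebraic structure correspond to the homomorphisms from the diagonalizable group scheme with character group $G$ to its automorphism group scheme. Isomorphic gradings correspond to conjugate homomorphisms. Equivalence classes of fine gradings correspond to conjugacy classes of maximal diagonalizable subgroup schemes, and the universal group is the character group.

### Proof of Theorem A

Let $S\subset\mathcal H$ be the image of the diagonal maximal torus, with character group $X(S)$. The nonzero weights of $L$ are as follows.

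- (A): $\varepsilon_i-\varepsilon_j$, even exactly when $i$ and $j$ lie in the same block.
- (O): the even weights are the roots of $\mathfrak{so}_m$ in coordinates $\varepsilon_i$ and of $\mathfrak{sp}_{2n}$ in coordinates $\delta_j$. The odd weights are $\pm\varepsilon_i\pm\delta_j$, together with $\pm\delta_j$ if $m$ is odd.
- (P): the even weights are $\varepsilon_i-\varepsilon_j$. The odd weights are $\varepsilon_i+\varepsilon_j$ for $i\le j$, and $-\varepsilon_i-\varepsilon_j$ for $i<j$.
- (Q): $\varepsilon_i-\varepsilon_j$, each occurring in both parities.

The matrix descriptions give the following facts. Both $\mathcal H(F)$ and $\operatorname{Lie}\mathcal H$ act faithfully on $L$, so $\mathcal H$ is a closed subgroup scheme of $\mathbf{Aut}(L)$. The map $\operatorname{ad}$ embeds $L_{\bar0}$ in $\operatorname{Lie}\mathcal H$, and it sends the zero weight space $\mathfrak h$ of $L_{\bar0}$ into $\operatorname{Lie}S$. We have $L_{\bar0}=[L_{\bar1},L_{\bar1}]$. In each of $L_{\bar0}$ and $L_{\bar1}$, the nonzero weights have multiplicity one.

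In cases (A) and (O), $L$ is generated by vectors $e_i,f_i$ of weights $\pm\alpha_i$, where the $\alpha_i$ form a basis of $X(S)$ and $[e_i,f_i]\ne0$. In (A), take $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$. In (O), take the consecutive differences in the list $\varepsilon_1,\dots,\varepsilon_{\lfloor m/2\rfloor},\delta_1,\dots,\delta_n$, and add $\delta_n$ if $m$ is odd or $2\delta_n$ if $m$ is even. These vectors generate for every $p\ne2$, because the structure constants of the standard root vectors are powers of 2 up to sign.

**Step 1.** *An automorphism commuting with $S$ lies in $\mathcal H(F)$, and an even derivation commuting with $S$ lies in $\operatorname{Lie}S$.*

Such an automorphism $\theta$ commutes with $\operatorname{ad}\mathfrak h$, so it fixes $\mathfrak h$ pointwise. It scales each even or odd vector of nonzero weight. In (A) and (O) it therefore scales $e_i$ and $f_i$ by inverse factors. So it agrees with an element of $S$ on generators.

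In (P) and (Q), apply the same argument to the $E_{i,i+1},E_{i+1,i}\in L_{\bar0}$. After multiplying by an element of $S$, we may assume that $\theta$ is trivial on $L_{\bar0}$.

In (P), the weight $2\varepsilon_N$ completes the $\varepsilon_i-\varepsilon_{i+1}$ to a basis of $X(S)$. So we may also assume that $\theta$ is trivial on the simple module $\mathrm{Sym}^2V$. It is a scalar on the simple module $\Lambda^2V^*$. This scalar is 1, because the two modules have nonzero bracket.

In (Q), the module $L_{\bar1}\cong\mathfrak{sl}_N$ is generated by one root vector. So $\theta$ is a scalar $c$ on it, and $c^2=1$. Hence $\theta$ is the identity or the parity automorphism.

For derivations, read the same argument additively, using $\operatorname{Lie}S=\operatorname{Hom}(X(S),F)$. The last equation becomes $2c=0$.

**Step 2.** *Every even derivation lies in $\operatorname{Lie}\mathcal H$.*

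By Step 1, it suffices to consider a nonzero even derivation $\partial$ of weight $\lambda\ne0$. For $x\in\mathfrak h$ we have
$$d\lambda(x)\,\partial=[\operatorname{ad}x,\partial]=-\operatorname{ad}(\partial x).$$
So $\partial$ is inner unless $d\lambda$ vanishes on $\mathfrak h$. Assume that it vanishes. Since $L_{\bar1}$ generates $L$, the weight $\lambda$ is a difference of two weights of $L_{\bar1}$.

In (O), the coordinates of $\lambda$ vanish in $F$ and have absolute value at most 2. Hence $\lambda=0$, a contradiction.

In the other cases $\sum|\lambda_i|\in\{2,4\}$, so the $\lambda_i$ cannot all vanish in $F$. This rules out (Q), where $\mathfrak h=\operatorname{Lie}S$.

In (A), the image of $\lambda$ in $F^{m+n}$ must be $c(1,\dots,1,-1,\dots,-1)$ with $c\ne0$. All the $\lambda_i$ are then nonzero, so $m+n\le4$. Also $0=\sum\lambda_i=c(m-n)$ in $F$. This is impossible for $(m,n)=(2,1)$ or $(3,1)$.

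In (P), the image of $\lambda$ is $c(1,\dots,1)$ with $c\ne0$, so $N\le4$. Moreover $\sum\lambda_i\in\{0,\pm4\}$.

If the sum is $\pm4$, then $\partial$ has degree $\pm2$ for the standard $\mathbb Z$-grading. It kills $L_{\bar0}$, so it is a homomorphism between the nonisomorphic simple modules $\mathrm{Sym}^2V$ and $\Lambda^2V^*$. Thus $\partial=0$, a contradiction.

If the sum is 0, then $N=p=3$ and $\partial$ has degree 0. Identify $\Lambda^2V^*$ with $V\otimes\det^{-1}$. The action $\mathfrak{gl}_3\to\mathfrak{gl}(\Lambda^2V^*)$ is then $a\mapsto a-\operatorname{tr}(a)1$, which is bijective. After subtracting an element of $\operatorname{Lie}\mathcal H$, we may assume that $\partial$ kills $\Lambda^2V^*$. No nonzero element of $\mathfrak{sl}(V)$ or of $\mathrm{Sym}^2V$ commutes with all of $\Lambda^2V^*$. The Leibniz rule now shows that $\partial$ kills $\mathfrak{sl}(V)$, and then that it kills $\mathrm{Sym}^2V$.

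**Step 3.** *Every automorphism lies in $\mathcal H(F)$.*

By Step 2, $\mathbf{Aut}(L)$ has the same Lie algebra as its smooth subgroup $\mathcal H$. Hence it is smooth, with identity component $\mathcal H^0$. By conjugacy of maximal tori, it suffices to consider an automorphism $\theta$ normalizing $S$. By Step 1, it suffices to show that some element of $\mathcal H$ has the same action on $X(S)$. This action preserves the even weights and the odd weights.

In (A) and (Q), the action is an automorphism of a root system of type $A$. So it is plus or minus a permutation of the $\varepsilon_i$. In (A), the permutation preserves or interchanges the two blocks. All these maps occur in $\mathcal H$.

In (P), the $2\varepsilon_i$ are the only weights whose negatives are not weights. So they are permuted, and all permutations occur in $\mathcal H$.

In (O), it suffices to show that the $\pm\delta_j$ are permuted. Indeed, for any $j$, the $\pm\varepsilon_i$ are exactly the nonzero $\lambda$ for which $\lambda+\delta_j$ and $\lambda-\delta_j$ are odd weights. All signed permutations of the $\varepsilon_i$ and of the $\delta_j$ occur in $\mathcal H$.

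If $m$ is odd, the $\pm\delta_j$ are the odd weights whose doubles are weights. If $m=2l$, the even weights form the root system $D_l\sqcup C_n$. The component $C_n$, and hence the set $\{\pm2\delta_j\}$, is preserved unless $(l,n)=(2,1)$.

This leaves $\mathfrak{osp}(4|2)$. Here $L_{\bar0}$ is a sum of three copies of $\mathfrak{sl}_2\cong\mathrm{Sym}^2F^2$, and $L_{\bar1}=(F^2)^{\otimes3}$. The standard formula for the bracket is
$$[x_1\otimes x_2\otimes x_3,\ y_1\otimes y_2\otimes y_3]=\sum_i\sigma_i\Big(\prod_{j\ne i}\det(x_j,y_j)\Big)x_iy_i,$$
where $(\sigma_1:\sigma_2:\sigma_3)=(1:1:-2)$ and the third copy is $\mathfrak{sp}_2$.

Up to $\mathcal H^0$, an automorphism acts on $L_{\bar0}$ by permuting the copies. By Schur's lemma it acts on $L_{\bar1}$ by a multiple of the same permutation of the tensor factors. So the permutation fixes the point $(1:1:-2)$. For $p\ne3$, it must fix the third copy. This proves that $\mathcal H\cong\mathbf{Aut}(L)$.

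**Step 4.** *Transfer of gradings.*

By the Skolem–Noether theorem, $\operatorname{Aut}(\mathcal R,\varphi)=\mathcal H(F)$. Every even derivation of $\mathcal R$ is $\operatorname{ad}x$ for an even $x$; in (Q), note that $u^2=1$ forces it to kill $u$. If the derivation commutes with $\varphi$, then $x+\varphi(x)$ is central, and we may replace $x$ by its skew part. Hence $\mathbf{Aut}(\mathcal R,\varphi)$ has the same points and the same Lie algebra as $\mathcal H$, so it equals $\mathcal H$. The dictionary gives the remaining assertions. ∎

The bracket formula also explains the exceptions. For $p=3$ we have $(1:1:-2)=(1:1:1)$, so the whole symmetric group $S_3$ acts on $\mathfrak{osp}(4|2)$. Taking $(1:-1:0)$ and deleting the third copy of $\mathfrak{sl}_2$ gives $\mathfrak{psl}(2|2)$, on which the third $\mathrm{SL}_2$ still acts.

### Reduction to ordinary groups

**Lemma 1.** *A maximal diagonalizable subgroup scheme $Q$ of a smooth affine algebraic group is smooth.*

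*Proof.* The centralizer $Z$ of a diagonalizable subgroup scheme in a smooth affine group is smooth [CGP, A.8.10]. Let $S$ be a maximal torus of $Z$. Then $QS$ is diagonalizable, so $S\subset Q$, and $S$ is central in $Z$. The smooth connected group $Z^0/S$ contains no nontrivial torus, so it is unipotent. Its diagonalizable subgroup $Q^0/S$ is therefore trivial. ∎

A *quasitorus* is a closed commutative subgroup consisting of semisimple elements. A maximal quasitorus is called a *MAD subgroup*. By Theorem A and Lemma 1, the fine gradings on $L$ correspond to the conjugacy classes of MAD subgroups of $\mathcal H(F)$.

## 3. Quasitori commuting with an anti-automorphism

Let $R=\operatorname{End}(U)$ with $\dim U\ge3$, regarded as an ordinary algebra. We first recall some facts from [EK, Chapter 2].

Let $T$ be a finite abelian group, written additively, with a nondegenerate alternating bicharacter $\beta$. Such a $\beta$ exists exactly when $T\cong C\times C$ with $p\nmid|C|$, and it is unique up to an automorphism of $T$. The pair $(T,\beta)$ determines, up to graded isomorphism, a $T$-graded matrix algebra $D=\bigoplus_{t\in T}FX_t$ with invertible $X_t$ and $X_tX_v=\beta(t,v)X_vX_t$.

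Given a decomposition $R=M_k\otimes D$, put
$$\Delta(T,k)=\{\operatorname{Ad}(c\otimes X_t): c\in \mathrm{GL}_k\text{ diagonal},\ t\in T\}.$$
This is a MAD subgroup of $\mathrm{PGL}(U)$, with character group $\mathbb Z^{k-1}\times T$. We use the graded Wedderburn theorem in the following form.

**(W)** *Let $Q\subset\mathrm{PGL}(U)$ be a quasitorus. The fixed algebra $R^Q$ is semisimple. Any complete system of primitive orthogonal idempotents of $R^Q$ has the form $\{E_{ii}\otimes1\}$ for a decomposition $R=M_k\otimes D$ in which $Q\subset\Delta(T,k)$ and the projection $Q\to T$ is onto.*

To obtain this form, write the graded algebra $R$ as $\operatorname{End}_D(\mathcal V)$, with $D$ a graded-division algebra. The idempotents split $\mathcal V$ into graded submodules of rank one, and we choose a homogeneous generator of each. The projection is onto because $Q$ acts on the lines $FX_t$ by distinct characters.

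### Adapted anti-automorphisms

For $T=T_r$, take the Pauli matrices
$$X_{(a,b)}=\bigotimes_{j=1}^r\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{a_j}\begin{pmatrix}0&1\\1&0\end{pmatrix}^{b_j}.$$
They satisfy $X_t^\top=X_t^{-1}=(-1)^{\omega(t)}X_t$, where $\omega(a,b)=\sum a_jb_j$. Every $\kappa\in\mathcal Q_r$ equals $\omega+\langle t,\cdot\rangle$ for a unique $t$, and then $\operatorname{Arf}\kappa=\omega(t)$.

Call an anti-automorphism $\psi$ of $M_k\otimes D$ *adapted* if there are an involutive permutation $i\mapsto i'$ and forms $\kappa_i=\kappa_{i'}\in\mathcal Q_r$ such that
$$\psi(E_{ii}\otimes X_t)=(-1)^{\kappa_i(t)}E_{i'i'}\otimes X_t.\tag{1}$$
Let $q$ be the number of fixed indices and $s$ the number of pairs $i\neq i'$, so that $k=q+2s$.

Write $\psi(x)=\Phi^{-1}x^\top\Phi$ and $\kappa_i=\omega+\langle t_i,\cdot\rangle$. Then (1) is equivalent to
$$\Phi=\sum_i\lambda_iE_{ii'}\otimes X_{t_i}\qquad(\lambda_i\in F^\times).$$
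We have $\psi^2=\operatorname{Ad}(\Phi^{-1}\Phi^\top)$, where
$$\Phi^{-1}\Phi^\top=\sum_i(-1)^{\operatorname{Arf}\kappa_i}\,\frac{\lambda_i}{\lambda_{i'}}\,E_{ii}\otimes1.\tag{2}$$

Let $Z(\psi)$ be the centralizer of $\psi$ in $\mathrm{PGL}(U)$, and put $K(\psi)=Z(\psi)\cap\Delta(T_r,k)$. An element $\operatorname{Ad}g$ commutes with $\psi$ exactly when $\psi(g)g$ is scalar. Hence
$$K(\psi)=\{\operatorname{Ad}(c\otimes X_t):\ c_ic_{i'}(-1)^{\kappa_i(t)}\text{ is independent of }i\}.\tag{3}$$
This quasitorus has dimension $s$, maps onto $T_r$, and contains $\psi^2$.

**Lemma 2.** *Suppose that an anti-automorphism $\psi$ commutes with a quasitorus $Q\subset\mathrm{PGL}(U)$ and that $\psi^2\in Q$. Then, for a suitable decomposition of $R$, $\psi$ is adapted and $Q\subset K(\psi)$.*

*Proof.* The map $\psi$ restricts to an involution of the semisimple algebra $R^Q$. It permutes some complete system of primitive orthogonal idempotents. To see this, use an orthonormal or symplectic basis for each simple factor that $\psi$ preserves, and corresponding idempotents in factors that it interchanges. Apply (W) to this system, and define $i'$ by $\psi(E_{ii}\otimes1)=E_{i'i'}\otimes1$.

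The character of $Q$ on $E_{ii}\otimes X_t$ is independent of $i$ and determines $t$. Therefore $\psi(E_{ii}\otimes X_t)=\eta_i(t)E_{i'i'}\otimes X_t$ for some scalars $\eta_i(t)$. Since $\psi$ reverses products, $\beta=\beta^{-1}$. So $T\cong T_r$, and we may take the $X_t$ to be Pauli matrices.

Now $\eta_i(t)^2=1$ and $\eta_i(t+v)=(-1)^{\langle t,v\rangle}\eta_i(t)\eta_i(v)$. Thus $\eta_i=(-1)^{\kappa_i}$ with $\kappa_i\in\mathcal Q_r$.

For each $t$, choose $g=c\otimes X_t$ with $\operatorname{Ad}g\in Q$. Then $\psi(g)g$ is scalar. Comparing its blocks $i$ and $i'$ gives $\kappa_i(t)=\kappa_{i'}(t)$. ∎

### Normalizing moves

The following operations preserve adaptedness. The first three are conjugations by elements normalizing $\Delta(T_r,k)$.

- **(M1)** Permute the indices, or conjugate by $1\otimes y$, where $yX_ty^{-1}\in FX_{\alpha t}$. Such a $y$ exists for every $\alpha\in\mathrm{Sp}(T_r)$. It replaces each $\kappa_i$ by $\kappa_i\circ\alpha^{-1}$.
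- **(M2)** Conjugate by $\sum E_{ii}\otimes X_{u_i}$. This adds $\langle u_i+u_{i'},\cdot\rangle$ to $\kappa_i$. So it changes the forms on the pairs arbitrarily and leaves the other forms unchanged.
- **(M3)** Conjugate by a diagonal $c\otimes1$. This multiplies the $\lambda_i$ on each orbit $\{i,i'\}$ by an arbitrary common scalar.
- **(M4)** Replace $\psi$ by $\psi\circ\operatorname{Ad}(c\otimes X_u)$, where the second factor lies in $K(\psi)$. This preserves $K(\psi)$ and the coset $\psi K(\psi)$, and it adds $\langle u,\cdot\rangle$ to every $\kappa_i$. For $u=0$ it replaces $\lambda_i$ by $c_i\lambda_i$, so it changes the ratios $\lambda_i/\lambda_{i'}$ on the pairs arbitrarily.

**Lemma 3.** *Let $\psi,\tilde\psi$ be adapted, and suppose that $\theta\in\operatorname{Aut}R$ conjugates $K(\psi)$ to $K(\tilde\psi)$. Then the two decompositions have the same $k$ and $r$. There are a permutation $\sigma$ and $\alpha\in\mathrm{Sp}(T_r)$ such that*
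$$\theta(E_{ii}\otimes X_t)\in F^\times E_{\sigma i,\sigma i}\otimes X_{\alpha t}.$$
*If also $\theta\psi\theta^{-1}=\tilde\psi\circ\operatorname{Ad}(c\otimes X_u)$ with $c$ diagonal, then $\sigma$ intertwines the two involutions, and*
$$\tilde\kappa_{\sigma i}=\kappa_i\circ\alpha^{-1}+\langle u,\cdot\rangle.$$

*Proof.* By (3), for any $i\ne j$ there is an element $\operatorname{Ad}(c\otimes1)\in K(\psi)$ with $c_i\ne c_j$. Also $K(\psi)$ maps onto $T_r$. So its fixed algebra is $\bigoplus_i FE_{ii}\otimes1$, and likewise for $\tilde\psi$. This gives $k$, $r$ and $\sigma$.

The eigenspaces of $K(\psi)$ in $E_{ii}\otimes D$ are the lines spanned by the $E_{ii}\otimes X_t$, and their characters are independent of $i$. So $\theta$ permutes the labels $t$ by a single map $\alpha$. This map is symplectic because $\theta$ preserves products. The last assertion follows from (1). ∎

**Lemma 4.** *For adapted $\psi$, the group $K(\psi)$ fails to be a MAD subgroup of $Z(\psi)$ exactly when $k=q=2$ and $\kappa_1=\kappa_2$.*

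*Proof.* Let $\theta\in Z(\psi)$ centralize $K(\psi)$. In Lemma 3 we have $\alpha=1$, because $\theta$ preserves each character of $K(\psi)$. Hence $\sigma$ commutes with $i\mapsto i'$, and $\kappa_{\sigma i}=\kappa_i$. Moreover, if $c$ is diagonal and all $c_ic_{i'}=1$, then permuting its entries by $\sigma$ gives a multiple of $c$.

Take $c$ with entries $a,a^{-1}$ on one pair and 1 elsewhere, where $a$ has order greater than 4. This shows that $\sigma$ fixes both members of the pair. Next take $c$ with entry $-1$ at one fixed index and 1 elsewhere. This shows that $\sigma$ fixes that index unless $k=q=2$. Outside the exceptional case, it follows that $\sigma=1$.

Since $\alpha=1$, we then have $\theta=\operatorname{Ad}(\sum b_iE_{ii}\otimes X_{u_i})$. Commutation with an element of $K(\psi)$ above $t$ forces $\langle t,u_i\rangle$ to be independent of $i$. So the $u_i$ coincide, and $\theta\in K(\psi)$. This proves maximality.

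In the exceptional case, use (M3) to make $\lambda_1=\lambda_2$. The transposition of the two indices then commutes with $\psi$. It also commutes with $K(\psi)$, since $c_1=\pm c_2$ in (3). It is semisimple and does not lie in $K(\psi)$. ∎

**Lemma 5.** *Let $K=K(\psi)$, let $K^0$ be its identity component, and let $K_0$ be the kernel of $K\to T_r$. Let $\tau$ be the multiset of the forms at the fixed indices. Then*
$$K_0/K^0\cong\mathbb F_2^q/\mathbb F_2(1,\dots,1),\qquad |K/K^0|=2^{2r+q^*}.$$
*The subgroup of squares in $K/K^0$ is $E(\tau)$, and the class of $\psi^2$ is $(\operatorname{Arf}\kappa_i)_{i=i'}$.*

*Proof.* Rescale $c$ in (3) so that $c_ic_{i'}=(-1)^{\kappa_i(t)}$. This determines $c$ up to a common sign. For $t=0$, the entries at the fixed indices are signs, and each pair contributes a free parameter in $F^\times$. Recording the signs gives the isomorphism, and the order follows.

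The square of $\operatorname{Ad}(c\otimes X_t)$ is $\operatorname{Ad}(c^2\otimes1)$, whose class is $(\kappa_i(t))_{i=i'}$. The class of $\psi^2$ is read from (2). ∎

## 4. Fine gradings on $\mathfrak{osp}$ and $\mathfrak{psl}$

We use the following observation to compute universal groups. Suppose that a quasitorus has dimension $s$, and that its component group has order $2^f$, exponent dividing 4, and $2^e$ squares. Then its character group is $\mathcal U(s,e,f)$.

### Proof of Theorem C

Give $U=F^m\oplus F^{2n}$ the orthogonal sum of a nondegenerate symmetric form and a symplectic form. Let $\psi_0$ be the ordinary adjoint map, with no sign rule.

An isometry of a form with matrix $\Phi$ commutes with $\Phi^{-1}\Phi^\top$. For our form this operator is $\operatorname{diag}(1_m,-1_{2n})$. Therefore $Z(\psi_0)=\mathcal H(F)$.

An anti-automorphism is conjugate to $\psi_0$ exactly when its operator $\Phi^{-1}\Phi^\top$ is conjugate to $\operatorname{diag}(1_m,-1_{2n})$. Indeed, the two eigenspaces are then orthogonal, and the form is symmetric on the first and skew on the second.

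So we must classify, up to conjugacy, the pairs $(Q,\psi)$ where $\psi$ is conjugate to $\psi_0$ and $Q$ is a MAD subgroup of $Z(\psi)$. Such a $Q$ contains the central involution $\psi^2$. By Lemma 2 and maximality, we may assume that $\psi$ is adapted and $Q=K(\psi)$.

By (2), each fixed index contributes $2^r$ eigenvalues $(-1)^{\operatorname{Arf}\kappa_i}$. Each pair must contribute $2^{r+1}$ equal eigenvalues, all $1$ or all $-1$. Let $s_0$ and $s_1$ count the two kinds of pairs. This gives the equations of the theorem, and every solution is realized by a suitable $\Phi$.

The exceptional case of Lemma 4 cannot occur, because both eigenvalues are present. So every solution gives a MAD subgroup.

By (M2), we may assume $\kappa_i=\omega$ on every pair. By (M3), we may assume $\lambda_i=1$ at each fixed index and at the first member of each pair. The remaining $\lambda_i$ are then determined by (2). Together with (M1), this shows that $r$ and the $\mathrm{Sp}(T_r)$-orbit of $\tau$ determine the conjugacy class.

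Conversely, Lemma 3 with $u=0$ shows that $r$ and this orbit are invariants. Lemma 5 gives the universal group. ∎

### Proof of Theorem B

Let $R=M(m,n)$. Let $\upsilon=\operatorname{Ad}z$ be the parity automorphism, where $z=\operatorname{diag}(1_m,-1_n)$. Let $\mathcal A$ be the group of ordinary automorphisms and anti-automorphisms of $R$.

**Removing the sign rule.** Let $J$ act as 1 on $R_{\bar0}$ and as $\sqrt{-1}$ on $R_{\bar1}$. A parity-preserving map $\psi$ is an anti-automorphism exactly when $J\psi$ is a super-anti-automorphism. We obtain a bijection
$$Z_{\mathcal A}(\upsilon)\to\mathcal H(F),\qquad
\theta\mapsto\theta^\natural=\begin{cases}\theta&\text{if $\theta$ is an automorphism},\\-J\theta&\text{otherwise}.\end{cases}$$

The map $J$ commutes with all parity-preserving maps, and $J^2=\upsilon$. So the bijection respects conjugation and commutation, and it respects products up to the central involution $\upsilon$. It preserves semisimplicity, which can be tested on squares because $p\ne2$. In both groups, every MAD subgroup contains $\upsilon$. Hence $Q\mapsto Q^\natural$ is a bijection on conjugacy classes of MAD subgroups.

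The MAD subgroups of $Z_{\mathcal A}(\upsilon)$ are precisely the MAD subgroups of $\mathcal A$ that contain $\upsilon$. So we must classify, up to conjugacy in $\mathcal A$, the pairs $(Q,\upsilon)$ where $Q$ is a MAD subgroup of $\mathcal A$ and $\upsilon=\operatorname{Ad}z\in Q$. From now on $z$ is any matrix conjugate to $\operatorname{diag}(1_m,-1_n)$.

**Type I: $Q\subset\mathrm{PGL}(U)$.** By (W), $Q=\Delta(T,k)$ with $T\cong C\times C$.

We first decide when this group is maximal in $\mathcal A$. A larger quasitorus contains an anti-automorphism $\psi$, and $\psi^2\in Q$ because $Q$ is maximal in $\mathrm{PGL}(U)$. Lemma 2 and the same maximality give $Q=K(\psi)=\Delta(T_r,k')$ for some decomposition. Comparing character groups gives $T\cong T_r$ and $k'=k$. Comparing dimensions gives $k-1=s\le k/2$, so $k\le2$.

Conversely, (3) gives $K(\psi)=\Delta(T_r,k)$ when $k=1$, and also when $k=2$ and $1'=2$. This accounts exactly for the omissions in (I.1) and (I.2).

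Write $z=c\otimes X_w$, where $2w=0$. The pair $(T,w)$ is the component group of $Q$ together with the class of $\upsilon$. So its isomorphism type is an invariant.

If $w=0$, take $X_0=1$. Then $c$ has $m/|C|$ entries equal to $1$ and $n/|C|$ entries equal to $-1$. It is unique up to permutation. This is family (I.1).

If $w\ne0$, then $\operatorname{tr}z=0$, so $m=n$. Normalize $X_w^2=1$, so that $c_i=\pm1$. Conjugating by a suitable $\sum E_{ii}\otimes X_{u_i}$ gives $z=1\otimes X_w$. Hence $(T,\beta,w)$ determines the conjugacy class.

Define $h$ by $w\in2^{h-1}T\setminus2^hT$, and write $w=2^{h-1}a$. The annihilator of $\{b:2^hb=0\}$ under $\beta$ is $2^hT$. So there is $b$ with $2^hb=0$ and $\beta(w,b)=-1$. Then $\beta(a,b)$ is a primitive $2^h$-th root of unity, which we can prescribe by replacing $b$ with an odd multiple.

The subgroup generated by $a$ and $b$ is nondegenerate and isomorphic to $\mathbb Z_{2^h}^2$. It therefore splits off orthogonally. The complement is determined as a group by $(C,h)$, and hence so is its bicharacter, up to isomorphism.

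Thus $(C,h)$ determines $(T,\beta,w)$, and $C$ has a cyclic direct factor of order $2^h$. Conversely, the element of order 2 in any such factor provides a suitable $w$. This is family (I.2).

In both families $Q^\natural=Q$, which gives the universal group.

**Type II: $Q$ contains an anti-automorphism $\psi$.** Apply Lemma 2 to $Q\cap\mathrm{PGL}(U)$. By maximality, we may assume that $\psi$ is adapted and $Q=K(\psi)\cup\psi K(\psi)$. A group of this form is maximal in $\mathcal A$ exactly when $K(\psi)$ is maximal in $Z(\psi)$. Lemma 4 therefore gives the omissions in (II.1) and (II.3).

Write $z=c\otimes X_w$. If $w=0$, then $c_i=(-1)^{\pi_i}$, and $c_ic_{i'}$ is constant by (3). So there are three cases.

1. *$w=0$ and $c_ic_{i'}=1$.* Let $\tau_a$ consist of the forms at the fixed indices with $\pi_i=a$, and let $s_a$ count the pairs with $\pi_i=a$. These are the data of (II.1).
2. *$w=0$ and $c_ic_{i'}=-1$.* There are no fixed indices, and each pair has one index of each parity. So $m=n=2^rs$, as in (II.2).
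3. *$w\ne0$.* Then $m=n$. By (M1), we may assume that $w$ is the fixed vector in the theorem. By (M2), we may assume $z\in F^\times(1\otimes X_w)$. Condition (3) then says that $\kappa_i(w)$ is independent of $i$, and (M4) makes this value 0. The forms at the fixed indices give the data of (II.3).

All the listed data occur. To realize them, choose any forms on the pairs, requiring in case 3 that they vanish at $w$.

*Equivalent data give conjugate pairs.* If an interchange is needed in case 1, replace $z$ by $-z$. Use (M1) and (M4) to match the involutions, the parities $\pi_i$ when $w=0$, and the forms at the fixed indices.

Next use (M2) to match the forms on the pairs. In case 3, these forms all vanish at $w$, so we can take $u_i\in w^\perp$. Thus $z$ is unchanged by this step in all three cases.

Finally, use (M3) and (M4) with $u=0$ to make all $\lambda_i=1$. The two pairs $(Q,\upsilon)$ now coincide.

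*Conjugate pairs have equivalent data.* Suppose that $\theta$ conjugates $(Q,\upsilon)$ to $(\tilde Q,\tilde\upsilon)$. Replacing $\theta$ by $\theta\psi$ if necessary, we may assume that $\theta$ is an automorphism. Then both parts of Lemma 3 apply, and $\theta(z)=\pm\tilde z$. In particular, $\alpha w=\tilde w$.

If $w=0$, then $\sigma$ preserves all the parities or reverses all of them, and reversal requires $m=n$. This separates cases 1 and 2 and gives the equivalence in (II.1).

If $w\ne0$, then $\alpha$ fixes $w$. Evaluating $\tilde\kappa_{\sigma i}=\kappa_i\circ\alpha^{-1}+\langle u,\cdot\rangle$ at $w$ gives $u\in w^\perp$. This is the equivalence in (II.3).

*Universal groups.* The group $Q^\natural$ is generated by $K=K(\psi)$ and $\psi^\natural$, and $(\psi^\natural)^2=\upsilon\psi^2$. By Lemma 5, its component group has order $2^{2r+q^*+1}$ and exponent dividing 4. The squares are generated by $E(\tau)$ and the class of $\upsilon\psi^2$.

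In case 1, this class is $(\pi_i+\operatorname{Arf}\kappa_i)_i$. In case 2, it is trivial because $K_0=K^0$. In case 3, it maps to $w\ne0$ in $T_r$, so it lies outside $E(\tau)$. The stated formulas follow. ∎

## 5. Proof of Theorem D

Now $F$ is any field with $p\ne2$. An isomorphism of group schemes can be checked over the algebraic closure. So Theorem A gives $\mathbf{Aut}(P(N-1))=\mathrm{GL}_N/\mu_2$ over $F$.

### Forms of $P(N-1)$

A *pair* $(A,Y)$ consists of a central simple algebra $A$ of degree $N$ and a left $A\otimes A$-module $Y$ of dimension $N^2$. Over a separable closure, every pair becomes isomorphic to the split pair
$$A=Y=M_N,\qquad(a\otimes b)x=axb^\top.$$

The automorphism group scheme of the split pair is $\mathrm{GL}_N/\mu_2$. Indeed, over any commutative $F$-algebra, an automorphism of $M_N$ is locally $\operatorname{Ad}g$. A compatible automorphism of $Y$ has the form $x\mapsto\lambda gxg^\top$. The unit $\lambda$ is a square locally in the étale topology, so it can be absorbed into $g$. The elements $g$ that act trivially form $\mu_2$.

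The Goldman element $\sum a_i\otimes b_i\in A\otimes A$ is characterized by $\sum a_ixb_i=\operatorname{Trd}(x)$ for all $x\in A$ [KMRT, §3.A]. In the split case it acts on $Y$ by transposition. Let $Y^\pm$ be its $\pm1$-eigenspaces, and define
$$\mathcal P(A,Y)=(Y^-)^*\oplus\mathfrak{sl}(A)\oplus Y^+ .$$

The middle summand is even, with the commutator bracket, and the outer summands are odd and abelian. An element $a\in\mathfrak{sl}(A)$ acts on $Y^\pm$ by $a\otimes1+1\otimes a$, and on $(Y^-)^*$ by the dual action. For $x\in Y^+$ and $f\in(Y^-)^*$, define $[x,f]$ by
$$\operatorname{Trd}(a[x,f])=f\big((a\otimes1-1\otimes a)x\big)\qquad(a\in A).$$

In the split case, identify a skew matrix $c$ with the functional $y\mapsto\frac12\operatorname{tr}(cy)$. For a symmetric matrix $b$, the brackets become
$$[a,b]=ab+ba^\top,\qquad[a,c]=-ca-a^\top c,\qquad[b,c]=bc.$$
These are the brackets of $P(N-1)$.

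The functor $\mathcal P$ commutes with base change. On the split pair it induces an isomorphism of smooth automorphism group schemes. By Galois descent, it is an equivalence between the groupoid of pairs and the groupoid of forms of $P(N-1)$, and it induces isomorphisms on all automorphism group schemes.

Consequently, graded forms correspond to *graded pairs*: those in which $A$ is a graded algebra and $Y$ is a graded $A\otimes A$-module.

### Graded pairs

We use the following observation.

$(*)$ *If the space of module homomorphisms between two graded modules is one-dimensional, then it is spanned by a homogeneous map.*

This holds because $G$ is abelian, so the module homomorphisms form a graded subspace of the space of linear maps.

By the graded Wedderburn theorem [EK, Theorems 2.6 and 2.10], $A\cong\operatorname{End}_D(\mathcal V)$. Here $D$ is a central simple graded-division algebra, unique up to graded isomorphism. The graded right $D$-module $\mathcal V$ is described by the multiset $\Xi$ in $G/\operatorname{supp}D$ of the degrees of a homogeneous basis.

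Suppose that $(A,Y)$ is a graded pair. Let $\epsilon\in A$ be a homogeneous idempotent of rank one over $D$. Then $(\epsilon\otimes\epsilon)Y$ is a graded $D\otimes D$-module of dimension $\dim D$. It is therefore free of rank one over each factor. For a nonzero homogeneous element $x$ of it, the rule
$$(1\otimes b)x=(\rho(b)\otimes1)x$$
defines a degree-preserving anti-automorphism $\rho$ of $D$. So we may take $D\in\mathcal D(G)$.

Conversely, fix one such $\rho$ for each $D\in\mathcal D(G)$. Let $Y_D$ be $D$ with the action $(a\otimes b)x=ax\rho(b)$. Define $Y(\mathcal V,g_0)$ to be
$$(\mathcal V\otimes\mathcal V)\otimes_{D\otimes D}Y_D,$$
with all degrees multiplied by $g_0^{-1}$. This is a graded $A\otimes A$-module of dimension $N^2$.

Any two $A\otimes A$-modules of dimension $N^2$ are isomorphic and absolutely simple. By $(*)$, every graded pair is therefore isomorphic to some $(\operatorname{End}_D\mathcal V,\,Y(\mathcal V,g_0))$.

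Consider two such pairs with the same $D$. The space $\mathcal V$ is the unique simple module of $A\otimes D^{\rm op}\cong\operatorname{End}_F\mathcal V$. By $(*)$, every graded isomorphism $\operatorname{End}_D\mathcal V\to\operatorname{End}_D\mathcal V'$ is induced by a homogeneous $D$-linear bijection $f:\mathcal V\to\mathcal V'$. Such a bijection of degree $g$ exists exactly when $\Xi'=g\Xi$.

The compatible maps $Y(\mathcal V,g_0)\to Y(\mathcal V',g_0')$ are the multiples of $f\otimes f\otimes1$. They have degree $g^2g_0(g_0')^{-1}$, so they preserve degrees exactly when $g_0'=g^2g_0$. This proves the bijection.

An ungraded pair is determined by $A$, and hence by the Brauer class of $D$. This gives the assertion about the underlying form.

### Fine gradings

Let $F$ be algebraically closed. A MAD subgroup of $\mathrm{GL}_N/\mu_2$ contains the centre, so it is the full preimage of a quasitorus $Q\subset\mathrm{PGL}_N$. Apply (W) to $Q$. Commutativity modulo $\pm1$ forces $\beta$ to take values in $\{\pm1\}$. Hence $T\cong T_r$ and $N=2^rk$.

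The preimage of $\Delta(T_r,k)$ is the quasitorus $((F^\times)^k/\{\pm1\})\times T_r$. It is maximal because $\Delta(T_r,k)$ is maximal. So these preimages are all the MAD subgroups up to conjugacy. Their character groups are $\mathbb Z^k\times\mathbb Z_2^{2r}$, which are pairwise nonisomorphic. ∎

## 6. Proof of Theorem E

Let $V$ be the span of the $n$ Grassmann generators. By [S] and [GP, Theorem 4.1 and Table 1],
$$\operatorname{Aut}L=\mathcal N\rtimes\mathcal H,$$
where $\mathcal N$ is unipotent and $\mathcal H$ acts by linear substitutions. The group $\mathcal H$ is $\mathrm{GL}(V)$ for $W(n)$ and $S(n)$, and $\mathrm{SL}(V)$ for $\tilde S(n)$. For $H(n)$ it is the group of similitudes $\mathrm{GO}(V)=F^\times\mathrm O(V)$.

By Mostow's theorem [M], every reductive subgroup of $\operatorname{Aut}L$, and in particular every quasitorus, is conjugate into $\mathcal H$. Projecting onto $\mathcal H$ shows that subgroups of $\mathcal H$, or homomorphisms into $\mathcal H$, are conjugate in $\operatorname{Aut}L$ only if they are conjugate in $\mathcal H$. The projection is injective on quasitori, so MAD subgroups of $\mathcal H$ remain maximal in $\operatorname{Aut}L$. Both problems thus reduce to $\mathcal H$.

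For $\mathrm{GL}(V)$, the homomorphisms are the $G$-gradings on $V$. They are classified by the multiset $\Xi$ of degrees. A homomorphism lands in $\mathrm{SL}(V)$ exactly when the product of $\Xi$ is trivial, and conjugacy under $\mathrm{SL}(V)$ agrees with conjugacy under $\mathrm{GL}(V)$. In both groups the diagonal torus is the only MAD subgroup up to conjugacy.

For $\mathrm{GO}(V)$, a homomorphism is a grading on $V$ in which the form pairs $V_g$ only with $V_{g_0g^{-1}}$. The element $g_0$ corresponds to the multiplier character, so it is a conjugacy invariant. Nondegeneracy gives $\Xi=g_0\Xi^{-1}$.

Choose orthonormal bases in the components with $g^2=g_0$, and dual bases in the remaining pairs of components. This shows that $(\Xi,g_0)$ determines the grading up to isometry, and that every pair with $\Xi=g_0\Xi^{-1}$ occurs.

It also shows that every quasitorus in $\mathrm{GO}(V)$ is diagonal in a basis made of $q$ orthonormal vectors and $s$ hyperbolic pairs, with $q+2s=n$. The group of all similitudes that are diagonal in such a basis has $n$ distinct weights on $V$. Hence it is its own centralizer, and it is a MAD subgroup. Its character group is $\mathbb Z^{s+1}\times\mathbb Z_2^{q^*}$, so different values of $s$ give inequivalent gradings. ∎
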